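\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{conj}{Isbell's Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title{On Isbell's conjecture for transitive groups of degree $p^aq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and a positive integer $b$ coprime to $p$. A conjecture going
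back to Isbell in 1960 predicts that every transitive permutation group of degree
$p^ab$ contains a derangement of $p$-power order once $a$ is large enough. For
every prime $p>50$, we prove this for almost all primes $b$, and we show that it
then suffices to have $p^a>b^c$ for an absolute constant $c$. The main step is a
theorem on $p$-groups covered by the conjugates of a subgroup under inner
automorphisms and an automorphism of prime order. Its proof combines graded Lie
algebras, exponential sums and hyperplane coverings. As an application, we bound
the degrees of certain Kronecker equivalent number fields.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G$ be a finite group acting transitively on a set of size $n\geqs 2$. An
element of $G$ that moves every point is a \emph{derangement}, and Jordan showed
that derangements always exist. Using the Classification of Finite Simple Groups,
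Fein, Kantor and Schacher \cite{FKS} proved that for some prime $p$ there is a
derangement of $p$-power order, which we will call a \emph{$p$-derangement}. This
leads to the problem of deciding which primes $p$ can be used, and whether the
order can be taken to be $p$ itself.

For primitive groups, derangements of a prescribed prime order have been
investigated in \cite{BG,BGW}, and Burness and Korhonen \cite{BK} have treated
involutions in exceptional groups of Lie type. For general transitive groups, two
conjectures have guided the subject. One is the Polycirculant Conjecture on
derangements of prime order, recently disproved by Freedman and Lee \cite{FL}. The
other asserts that a prime which dominates the degree can always be used.

\begin{conj}
Let $p$ be a prime and let $b$ be a positive integer coprime to $p$. If $a$ is
sufficiently large in terms of $p$ and $b$, then every transitive permutation
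group of degree $p^ab$ contains a $p$-derangement.
\end{conj}

Isbell \cite{Isb} was led to the case $p=2$ by a problem on fair games, and the
general statement is due to Cameron, Frankl and Kantor \cite{CFK}. The conjecture
is easy for $b<p$. It was proved for $(p,b)=(2,3)$ in \cite{CFK}, and by Bereczky
\cite{Ber} when $p$ is odd and $b<3(p+1)/2$. Ellis and Harper \cite{EH} have
established a linear variant, and \cite{Har} is a recent survey. One obstacle is
that the problem cannot be handed over to a Sylow $p$-subgroup: for $p\geqs 5$,
Crestani and Spiga \cite{CS} constructed $p$-groups with a bounded number of
arbitrarily long orbits and no derangements. As far as we know, there was no prime
$p$ for which the conjecture had been proved for infinitely many $b$.

Our main result, in its simplest form, shows that if $p>50$ then the conjecture
holds for a set of primes $b$ of relative density one.

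\begin{theorem}\label{t:main0}
There is an absolute constant $c$ such that the following holds for every prime
$p>50$. For all but $O_p(x^{0.96})$ primes $q\leqs x$, every transitive
permutation group of degree $p^aq$ with $p^a>q^c$ contains a $p$-derangement.
\end{theorem}

Some notation is needed to describe the excluded primes. We write $\ord_q(p)$ for
the multiplicative order of $p$ modulo $q$, and $\Phi_e$ for the $e$-th cyclotomic
polynomial.

\begin{defn}\label{d:adm}
Let $p$ be a prime and set
\[
\kappa(p)=\frac{\log(2\lfloor\log_2p\rfloor+1)}{\log p}.
\]
We call $\e\in(0,1)$ \emph{admissible} for $p$ if $p^{-\e/2}+\kappa(p)<1$ (this
forces $p\geqs 7$). Let $\mathcal{Q}_p$ be the set of odd primes $q$ satisfying
one of the following:
\begin{itemize}
\item[(I)] $q$ or $pq$ is equal to $\Phi_e(r)$ for some prime power $r$ and some
$e\geqs 2$;
\item[(II)] one of $(q\pm1)/2$, $(q^2+1)/2$, $(q^2-1)/24$, $(q^2-1)/48$,
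$(q^2-1)/120$ is a power of $p$.
\end{itemize}
\end{defn}

\begin{theorem}\label{t:main}
Let $\e$ be admissible for the prime $p$. There are constants $c=c(\e)$ and
$q_0=q_0(p,\e)$ with the following property. Let $q>q_0$ be a prime with
$\ord_q(p)\geqs q^{\e}$, and let $G$ be a transitive permutation group of degree
$p^aq$ with no $p$-derangement. Then either
\begin{itemize}
\item[{\rm (i)}] $p^a\leqs q^c$; or
\item[{\rm (ii)}] $G$ is insoluble and $q\in\mathcal{Q}_p$.
\end{itemize}
\end{theorem}

We will derive Theorem \ref{t:main} from the next result, whose proof does not
use the Classification.

\begin{theorem}\label{t:pgp}
Let $\e$ be admissible for the prime $p$. There are constants $c=c(\e)$ and
$q_0=q_0(p,\e)$ with the following property. Let $q>q_0$ be a prime with
$\ord_q(p)\geqs q^{\e}$. Suppose that $P$ is a finite $p$-group, $\alpha$ is an
automorphism of $P$ with $\alpha^q=1$, and $U\leqs P$ satisfies
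\[
P=\bigcup_{g\in P{:}\langle\alpha\rangle}U^g.
\]
Then $|P:U|\leqs q^c$.
\end{theorem}

Coverings of this kind are the subject of a problem of Neumann and Praeger on
Kronecker classes (see \cite{AS,Pra}). Two finite extensions of a number field $k$
are \emph{Kronecker equivalent} over $k$ if, with finitely many exceptions, the
same primes of $k$ have a divisor of relative degree one in each of them.

\begin{corol}\label{c:kron}
Let $p$, $q$ and $c$ be as in Theorem \ref{t:pgp}. Let $K/k$ be a cyclic extension
of number fields of degree $q$, and let $E/K$ be a finite extension whose Galois
closure over $K$ has $p$-power degree. If $E$ and $K$ are Kronecker equivalent
over $k$, then $[E:K]\leqs q^c$.
\end{corol}

\begin{remk}\label{r:main}
Let us comment on the scope of these results.
\begin{itemize}
\item[(a)] We do not settle the full conjecture. Nothing is proved here for
composite $b$, or for Isbell's original prime $p=2$.
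\item[(b)] The restriction on $p$ comes from comparing two estimates for the same
dimension: a lower bound of about $(1-p^{-\e/2})q$ in Proposition \ref{p:lie},
valid for all $p$, and an upper bound $\kappa(p)q$ in Corollary \ref{c:cover}. A
better constant in Lemma \ref{l:npt} would give the results for more odd primes.
No constant less than $1$ is possible there when $p=2$.
\item[(c)] Any fixed $\e\in(0,1)$ is admissible for all sufficiently large $p$.
\end{itemize}
\end{remk}

The paper is organised as follows. Section \ref{s:prel} collects the facts we need
on hyperplane coverings and exponential sums. Section \ref{s:lie} contains the
main argument, which concerns graded Lie algebras, and Theorem \ref{t:pgp} and
Corollary \ref{c:kron} are deduced in Section \ref{s:pgp}. Simple groups are
handled in Section \ref{s:simple}, and the proofs of Theorems \ref{t:main0} and
\ref{t:main} are completed in Section \ref{s:proof}.

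We close with a sketch of the proof of Theorem \ref{t:pgp}. As in Higman's work on
automorphisms of prime order \cite{Hig}, we pass to the graded Lie algebra $L$ of
$P$ and split it into $\alpha$-eigenspaces, indexed by $\F_q$. The subgroup $U$
gives a subalgebra $M$. If $|P:U|$ is large, then there is a nonzero functional
$\lambda$ of large degree that vanishes on $M$. Let $\Sigma\subseteq\F_q$ index
the eigenspaces on which $\lambda$ is nonzero. The conjugates of $\ker\lambda$
form a covering, so a theorem of Nagy, Pach and Tomon \cite{NPT} bounds $|\Sigma|$
from above. On the other hand, because $M$ is a subalgebra, the bilinear form
$\lambda([y,x])$, with $x$ of degree one, has rank at most $2\log_pq$. The set
$\Sigma$ is stable under multiplication by $p$, and the exponential sum estimate
of Bourgain, Glibichuk and Konyagin \cite{BGK} shows that its translates are
almost pairwise independent. Unless $\Sigma$ is large, this produces a nonsingular
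triangular submatrix of the form that is too big for the rank bound.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Throughout, $p$ and $q$ are distinct primes and $\Gamma$ is the subgroup of
$\F_q^{\times}$ generated by $p$, so $|\Gamma|=\ord_q(p)$. A subset of $\F_q$ is
\emph{$\Gamma$-invariant} if it is stable under multiplication by $\Gamma$. We
write $V^*$ for the dual of a vector space $V$, and $n_{\ell'}$ for the largest
divisor of $n$ coprime to the prime $\ell$.

\subsection{Hyperplane coverings}
The following is due to Nagy, Pach and Tomon \cite[Lemma 4.2]{NPT}. We reproduce
their argument, using an explicit set $S$ of the kind introduced by Straus
\cite{Str}.

\begin{lem}\label{l:npt}
Let $p$ be odd and let $V$ be a finite vector space over $\F_p$. Suppose the
kernels of the nonzero functionals $\lambda_1,\ldots,\lambda_N\in V^*$ cover $V$,
and no proper subfamily has this property. Then
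$\dim\langle\lambda_1,\ldots,\lambda_N\rangle\leqs\kappa(p)N$.
\end{lem}

\begin{proof}
Put $k=\lfloor\log_2p\rfloor$, $m_i=\lfloor p/2^i\rfloor$ and
$S=\{0,\pm m_1,\ldots,\pm m_k\}\subseteq\F_p$. Each element of $S$ is the midpoint
of two distinct elements of $S$. Indeed, $m_k=1$, and in $\F_p$ we have
$2\cdot0=1+(-1)$, $2m_1=0+(-1)$, and $2m_{i+1}=m_i+0$ or $m_i+(-1)$.

Let $\mu$ lie in the span of the $\lambda_j$, and write $\mu=\sum_js_j\lambda_j$
with as few coefficients outside $S$ as possible. Suppose that $s_i\notin S$. For
$j\neq i$ choose $c_j\in\F_p^\times$, in such a way that $s_j\pm c_j\in S$
whenever $s_j\in S$. Let $\psi$ be a nontrivial additive character of $\F_p$ and
consider the function
\[
f(y)=\prod_{j\neq i}\bigl(1-\psi(c_j\lambda_j(y))\bigr)\qquad(y\in V).
\]
By hypothesis, $f$ is nonzero and vanishes outside $\ker\lambda_i$, so
$f\cdot(\psi\circ s_i\lambda_i)=f$. Hence the set of $\nu\in V^*$ for which
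$\psi\circ\nu$ occurs in $f$ is nonempty and stable under translation by
$s_i\lambda_i$. Each such $\nu$ is the sum of a subset of the $c_j\lambda_j$, so
$s_i\lambda_i=\sum_{j\neq i}e_jc_j\lambda_j$ with $e_j\in\{0,\pm1\}$. Now the
expression $\mu=\sum_{j\neq i}(s_j+e_jc_j)\lambda_j$ has fewer coefficients
outside $S$, a contradiction. So the span has at most $|S|^N\leqs p^{\kappa(p)N}$
elements.
\end{proof}

\begin{cor}\label{c:cover}
Let $p$ be odd, let $V$ be a finite vector space over $\F_p$ and let
$\alpha\in{\rm GL}(V)$ with $\alpha^q=1$. Suppose that $0\neq\lambda\in V^*$ and
that the kernels of the functionals $\lambda_j=\lambda\circ\alpha^j$
$(j\in\F_q)$ cover $V$. Then the $\lambda_j$ span a space of dimension at most
$\kappa(p)q$.
\end{cor}

\begin{proof}
Let $I\subseteq\F_q$ index a minimal subcover and let $J\subseteq\F_q$ index a
basis of the span. Every translate of $J$ indexes a linearly independent set, and
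by averaging some translate meets $I$ in at least $|I||J|/q$ points. Lemma
\ref{l:npt} gives $|I||J|/q\leqs\kappa(p)|I|$.
\end{proof}

\subsection{Invariant subsets of $\F_q$}
We will use the following estimate from \cite{BGK}.

\begin{thm}\label{t:bgk}
For each $\e\in(0,1)$ there is $\delta=\delta(\e)\in(0,\e]$ such that if $q$ is a
sufficiently large prime and $\Gamma\leqs\F_q^\times$ has order at least $q^{\e}$,
then
\[
\Bigl|\sum_{h\in\Gamma}\exp(2\pi ish/q)\Bigr|\leqs q^{-\delta}|\Gamma|
\quad\mbox{for all $s\in\F_q^\times$.}
\]
\end{thm}

It is important in the next lemma that the set $A$ is arbitrary.

\begin{lem}\label{l:var}
Assume the conclusion of Theorem \ref{t:bgk}. Let $\Sigma\subseteq\F_q$ be
$\Gamma$-invariant, put $\sigma=|\Sigma|/q$, and let $A\subseteq\F_q$ be nonempty.
Then
\[
\sum_{u\in\F_q}\left(\frac{|(u+A)\cap\Sigma|}{|A|}-\sigma\right)^2
\leqs|\Sigma|\left(\frac1{|A|}+q^{-\delta}\right).
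\]
\end{lem}

\begin{proof}
Put $f=1_\Sigma-\sigma$ and $C(s)=\sum_uf(u)f(u+s)$, so that $C(0)\leqs|\Sigma|$.
In terms of the Fourier transform $\hat f(\xi)=\sum_uf(u)\exp(-2\pi i\xi u/q)$,
\[
C(s)=\frac1q\sum_{\xi\neq0}|\hat f(\xi)|^2\exp(2\pi i\xi s/q).
\]
We have $\hat f(h\xi)=\hat f(\xi)$ for $h\in\Gamma$. Replacing $\xi$ by $h\xi$ and
averaging over $h$, we get $|C(s)|\leqs q^{-\delta}C(0)$ for $s\neq0$. The result
follows, since the sum in the statement equals $|A|^{-2}\sum_{s,s'\in A}C(s-s')$.
\end{proof}

\section{Graded Lie algebras}\label{s:lie}

In this section, $L=\bigoplus_{i\geqs1}L_i$ is a finite-dimensional graded Lie
algebra over $\F_p$, $\alpha$ is a graded automorphism of $L$ with $\alpha^q=1$,
and $M=\bigoplus_iM_i$ is a graded subalgebra. We assume that
\begin{itemize}
\item[(L1)] $L$ is generated by $L_1$, and $\alpha$ fixes no nonzero vector of
$L_1$;
\item[(L2)] $\dim L_i/M_i\leqs v$ for all $i$, where $v=\lfloor\log_pq\rfloor$.
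\end{itemize}
Note that $M$ need not be $\alpha$-invariant. Our goal is the following result.

\begin{prop}\label{p:lie}
Let $\e\in(0,1)$ and $0<\sigma_0<1-p^{-\e/2}$. Take $\delta=\delta(\e)$ from
Theorem \ref{t:bgk} and set $m=\lceil2/\delta\rceil$. Suppose that
$|\Gamma|\geqs q^{\e}$ and that $q$ is sufficiently large in terms of $p$, $\e$
and $\sigma_0$. If $n\geqs m+2$ and $0\neq\lambda\in L_n^*$ vanishes on $M_n$,
then the functionals $\lambda\circ\alpha^j$ $(j\in\F_q)$ span a space of dimension
greater than $\sigma_0q$.
\end{prop}

\subsection{Setup}
Adopt the hypotheses of the proposition. Let $\K$ be an algebraic closure of
$\F_p$ and fix $\zeta\in\K^\times$ of order $q$. For $u\in\F_q$, let $L_i(u)$ be
the $\zeta^u$-eigenspace of $\alpha$ on $L_i\otimes\K$. Then
$[L_i(u),L_j(u')]\subseteq L_{i+j}(u+u')$, and $L_1(0)=0$ by (L1). We extend
functionals on $L_i$ to $\K$-linear functionals on $L_i\otimes\K$, and for any
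$\K$-linear functional $\varphi$ on this space we define
\[
\supp\varphi=\{u\in\F_q:\varphi(L_i(u))\neq0\}.
\]
The $p$-th power map of $\K$ induces a semilinear automorphism $F$ of
$L\otimes\K$, which takes $L_i(u)$ to $L_i(pu)$. For $\varphi\in L_i^*$ we have
$\varphi(Fy)=\varphi(y)^p$, so $\supp\varphi$ is $\Gamma$-invariant. Over $\K$,
the span of the $\lambda\circ\alpha^j$ has a basis consisting of the nonzero
eigencomponents of $\lambda$. So we must prove that $|\supp\lambda|>\sigma_0q$.

The rule $(x\cdot\varphi)(y)=\varphi([y,x])$ makes $L^*$ a left $L$-module, and
likewise after extending scalars. The annihilator $M^\perp$ of $M$ is an
$M$-submodule containing $\lambda$, and each of its homogeneous components has
dimension at most $v$. For $0\leqs j<n$, define $\Lambda_j\subseteq L_{n-j}^*$ and
$X_j\subseteq\F_q$ by
\[
\Lambda_0=\langle\lambda\rangle,\qquad
\Lambda_j=\langle x\cdot\varphi:x\in L_1,\ \varphi\in\Lambda_{j-1}\rangle,\qquad
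X_j=\bigcup_{\varphi\in\Lambda_j}\supp\varphi.
\]
Each $X_j$ is $\Gamma$-invariant, and $X_0=\supp\lambda$.

\begin{lem}\label{l:dim}
We have $\dim\Lambda_1\leqs2v$, and $1\leqs\dim\Lambda_j\leqs(v+1)^{j+1}$ for
$0\leqs j<n$.
\end{lem}

\begin{proof}
The space $M_1\cdot\lambda$ lies in $M^\perp\cap L_{n-1}^*$, and $M_1$ has
codimension at most $v$ in $L_1$, so $\dim\Lambda_1\leqs2v$. Also
$\Lambda_j\neq0$, because $L_n=[L_{n-j},L_1,\ldots,L_1]$ by (L1).

Choose a homogeneous basis $B$ of a graded complement to $M$ in $L$. By the
Poincar\'e--Birkhoff--Witt theorem, $\Lambda_j$ lies in the sum of the spaces
$w\cdot(M^\perp\cap L^*_{n-j+i})$, where $0\leqs i\leqs j$ and $w$ runs over the
words in $B$ of total degree $i$. As $B$ has at most $v$ elements of each degree,
there are at most $v(v+1)^{i-1}$ words of degree $i\geqs1$, and hence at most
$(v+1)^j$ words of degree at most $j$. Each of the spaces has dimension at most
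$v$.
\end{proof}

\begin{lem}\label{l:cols}
Let $1\leqs j<n$. There exist $\varphi\in\Lambda_{j-1}$, $t\in\F_q^\times$ and
vectors $x_h\in L_1(ht)$ $(h\in\Gamma)$ such that each of the sets
$Y_h=\supp(x_h\cdot\varphi)$ satisfies
\[
Y_h\subseteq X_j,\qquad Y_h+ht\subseteq X_{j-1},\qquad
|Y_h|\geqs|X_j|/\dim\Lambda_j.
\]
\end{lem}

\begin{proof}
The space $\Lambda_j\otimes\K$ has a basis of functionals $x\cdot\varphi$, where
$\varphi\in\Lambda_{j-1}$ and $x\in L_1\otimes\K$ is an eigenvector of $\alpha$.
The union of their supports is $X_j$, so one of them has support of size at least
$|X_j|/\dim\Lambda_j$. Fix this $x$ and $\varphi$. Then $x\in L_1(t)$ for some
$t\neq0$. For $h=p^i$ with $0\leqs i<|\Gamma|$, put $x_h=F^ix$. Since
$\varphi([F^iy,F^ix])=\varphi([y,x])^{p^i}$, we have $Y_h=hY_1$. Finally, if
$u\in Y_h$, then $\varphi$ is nonzero on
$[L_{n-j}(u),x_h]\subseteq L_{n-j+1}(u+ht)$, so $u+ht\in X_{j-1}$.
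\end{proof}

\subsection{Growth of the supports}
Put $R=(v+1)^{m+2}$, so $\dim\Lambda_j\leqs R$ for $j\leqs m+1$. Observe that $R$
is bounded by a fixed power of $\log q$.

\begin{lem}\label{l:growth}
We have $|X_1|\geqs q/(2R)$.
\end{lem}

\begin{proof}
Let $1\leqs j\leqs m+1$ and put $\sigma=|X_{j-1}|/q$. With $t$ and $Y_h$ as in
Lemma \ref{l:cols}, set $N(u)=|(u+\Gamma t)\cap X_{j-1}|/|\Gamma|$. Then
\[
\sum_{u\in X_j}N(u)\geqs\frac1{|\Gamma|}\sum_{h\in\Gamma}|Y_h|\geqs\frac{|X_j|}{R}.
\]
Suppose that $\sigma<1/(2R)$. Since $1/|\Gamma|\leqs q^{-\delta}$, the
Cauchy--Schwarz inequality and Lemma \ref{l:var} give
\[
\frac{|X_j|}{2R}\leqs\sum_{u\in X_j}(N(u)-\sigma)
\leqs\bigl(2q^{-\delta}|X_j||X_{j-1}|\bigr)^{1/2}.
\]
Thus $|X_{j-1}|\geqs q^\delta|X_j|/(8R^2)\geqs q^{\delta/2}|X_j|$, as $q$ is large.
So in every case
\[
|X_{j-1}|\geqs\min\{q/(2R),\,q^{\delta/2}|X_j|\}.
\]
Starting from $|X_{m+1}|\geqs1$ and applying this $m$ times, we obtain
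$|X_1|\geqs\min\{q/(2R),q^{m\delta/2}\}=q/(2R)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lie}}
Put $\Sigma=X_0$ and $\sigma=|\Sigma|/q$, and suppose for a contradiction that
$\sigma\leqs\sigma_0$. Choose $\tau>0$, depending only on $p$, $\e$ and
$\sigma_0$, such that $\beta=1-\sigma_0-\tau$ is greater than $p^{-\e/2}$. Then
$\theta=\e+2\log_p\beta$ is positive. Since $\beta<1$ and $v\leqs\log_pq$, we have
\begin{equation}\label{e:theta}
\beta^{2v}|\Gamma|\geqs q^{\theta}.
\end{equation}
Apply Lemma \ref{l:cols} with $j=1$, where we may take $\varphi=\lambda$. By Lemma
\ref{l:growth}, we have $|Y_h|\geqs q/(2R^2)$ for all $h\in\Gamma$.

We will construct sets
$\Gamma=A_0\supseteq A_1\supseteq\cdots\supseteq A_{2v+1}$ with
$|A_i|\geqs\beta^i|\Gamma|$, together with $h_i\in A_i$ and
$y_i\in L_{n-1}\otimes\K$ for $0\leqs i\leqs2v$, such that
\begin{equation}\label{e:tri}
\lambda([y_i,x_{h_i}])\neq0,\qquad
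\lambda([y_i,x_h])=0\ \mbox{ for all $h\in A_{i+1}$.}
\end{equation}
Suppose that $A_i$ has been defined for some $i\leqs2v$. Call $u\in\F_q$
\emph{bad} if
\[
|(u+A_it)\cap\Sigma|>(\sigma+\tau)|A_i|.
\]
By \eqref{e:theta} we have $|A_i|\geqs q^\theta$, so Lemma \ref{l:var} shows that
there are at most $\tau^{-2}q(q^{-\theta}+q^{-\delta})$ bad elements. This is less
than $q/(2R^2)$, as $q$ is large. So, having picked any $h_i\in A_i$, we can find
$u\in Y_{h_i}$ that is not bad. Choose $y_i\in L_{n-1}(u)$ with
$\lambda([y_i,x_{h_i}])\neq0$ and put
\[
A_{i+1}=\{h\in A_i:u+ht\notin\Sigma\}.
\]
Then $|A_{i+1}|\geqs(1-\sigma-\tau)|A_i|\geqs\beta|A_i|$. For $h\in A_{i+1}$, the
vector $[y_i,x_h]$ lies in $L_n(u+ht)$, on which $\lambda$ vanishes. So
\eqref{e:tri} holds and the construction is complete.

If $j>i$ then $h_j\in A_{i+1}$. Hence the matrix
$(\lambda([y_i,x_{h_j}]))_{0\leqs i,j\leqs2v}$ is triangular with nonzero diagonal
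entries, and the $2v+1$ functionals $x_{h_j}\cdot\lambda\in\Lambda_1\otimes\K$ are
linearly independent. This contradicts Lemma \ref{l:dim}. \qed

\section{Coverings of $p$-groups}\label{s:pgp}

We write $P=\gamma_1\geqs\gamma_2\geqs\cdots$ for the lower central series of a
finite $p$-group $P$.

\begin{lem}\label{l:layer}
Let $U\leqs P$ and let $U_1,\ldots,U_q$ be images of $U$ under automorphisms of
$P$. Suppose that every element of $P$ is $P$-conjugate to an element of some
$U_j$. Then for each $i$, the group $\gamma_i/\gamma_{i+1}$ is the union of the
images of the $U_j\cap\gamma_i$, and $|\gamma_iU:\gamma_{i+1}U|\leqs q$.
\end{lem}

\begin{proof}
The first claim holds because $P$ centralises $\gamma_i/\gamma_{i+1}$. The $q$
images all have the same index, namely
$|\gamma_i:\gamma_{i+1}(U\cap\gamma_i)|=|\gamma_iU:\gamma_{i+1}U|$, so this index
is at most $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pgp}]
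Let $Q=[P,\alpha]$. Since $\alpha$ acts trivially on $P/Q$, this group is the
union of the conjugates of $UQ/Q$, and therefore $P=UQ$. It follows that
$|P:U|=|Q:U\cap Q|$. Moreover, each $g\in P{:}\langle\alpha\rangle$ has the form
$ux\alpha^j$ with $u\in U$ and $x\in Q$, and then
$U^g\cap Q=(U\cap Q)^{x\alpha^j}$. So we may replace $(P,U)$ by $(Q,U\cap Q)$. By
coprime action, we now have $P=[P,\alpha]$, and $\alpha$ has no nontrivial fixed
point on $P/\Phi(P)$.

Put $L_i=\gamma_i/\gamma_i^p\gamma_{i+1}$ and let $M_i$ be the image of
$U\cap\gamma_i$ in $L_i$. Commutation makes $L=\bigoplus_iL_i$ a graded Lie
algebra over $\F_p$, generated by $L_1=P/\Phi(P)$, and $M=\bigoplus_iM_i$ is a
subalgebra. By Lemma \ref{l:layer}, each $L_i$ is the union of the
$\langle\alpha\rangle$-conjugates of $M_i$. In particular, (L1) and (L2) hold.

Let $m=\lceil2/\delta(\e)\rceil$ and suppose that $M_n\neq L_n$ for some
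$n\geqs m+2$. Choose $0\neq\lambda\in L_n^*$ vanishing on $M_n$. By Corollary
\ref{c:cover}, the $\lambda\circ\alpha^j$ span a space of dimension at most
$\kappa(p)q$. But $\e$ is admissible, so Proposition \ref{p:lie} applies with
$\sigma_0=\kappa(p)$, and we have a contradiction.

Hence, for $n\geqs m+2$, the image of $U\cap\gamma_n$ supplements the Frattini
subgroup of $\gamma_n/\gamma_{n+1}$, and so $\gamma_nU=\gamma_{n+1}U$. We conclude
that
\[
|P:U|=\prod_{i=1}^{m+1}|\gamma_iU:\gamma_{i+1}U|\leqs q^{m+1},
\]
and we can take $c=m+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:kron}]
Let $\widetilde E$ be the Galois closure of $E/k$. It is a compositum of Galois
$p$-extensions of $K$, so $P={\rm Gal}(\widetilde E/K)$ is a $p$-group and
${\rm Gal}(\widetilde E/k)=P{:}\langle\alpha\rangle$ with $\alpha$ of order $q$.
By Chebotarev's density theorem, Kronecker equivalence means that $P$ is the union
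of the conjugates of $U={\rm Gal}(\widetilde E/E)$ in this group (see \cite{Jeh}).
Now apply Theorem \ref{t:pgp}.
\end{proof}

\section{Simple groups}\label{s:simple}

We will use two standard facts on cyclotomic values, where $r\geqs2$ is an integer
and $\phi$ is Euler's function. First,
\begin{equation}\label{e:cyc}
\Phi_f(r)\geqs r^{\phi(f)}\prod_{d\geqs1}(1-r^{-d})>\tfrac14r^{\phi(f)}.
\end{equation}
Second, an odd prime $p$ not dividing $r$ divides $\Phi_f(r)$ if and only if
$f=p^t\ord_p(r)$ for some $t\geqs0$, and $p^2\nmid\Phi_f(r)$ when $t\geqs1$.

\begin{prop}\label{p:simple}
Fix a prime $p\geqs7$ and $\e>0$. Let $q\notin\mathcal{Q}_p$ be a sufficiently
large prime with $\ord_q(p)\geqs q^{\e}$. Let $T$ be a nonabelian simple primitive
group of degree $n=p^iq$, where $i\geqs0$, and suppose that $T$ has no
$p$-derangement. Then $T=\Alt_q$ and $n=q$.
\end{prop}

\begin{proof}
Let $H$ be a point stabiliser. Since $q$ is large and divides $|T|$, we may ignore
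any finite collection of groups $T$, including the sporadic groups and
${}^2F_4(2)'$.

\medskip
\noindent\emph{Case 1. $T=\Alt_m$.}
\medskip

Here $m\geqs q$, so there are at least three primes in the interval $(m/2,m-3]$.
If $H$ is transitive on $\{1,\ldots,m\}$, then none of them divides $|H|$. This is
clear if $H$ is imprimitive, and otherwise it follows from Jordan's theorem on
primitive groups containing a cycle of prime length. But $n$ has at most two prime
divisors. So $T$ acts on $k$-subsets, with $1\leqs k<m/2$ and $n=\binom mk$.

Write $m=\sum_jm_jp^j$ in base $p$, and let $g\in T$ have $m_j$ cycles of length
$p^j$ for each $j$. By hypothesis $g$ fixes a $k$-subset, so $k=\sum_jk_jp^j$ with
$0\leqs k_j\leqs m_j$. Lucas' theorem now gives $p\nmid n$. Thus
$\binom mk=q\leqs m$, which means that $k=1$ and $m=q$.

\medskip
From now on, $T$ is of Lie type over $\F_r$ in characteristic $\ell$, and we seek
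a contradiction.

\medskip
\noindent\emph{Case 2. $H$ is parabolic.}
\medskip

The usual order formulae have the shape
\[
|T|=\frac{r^N}{z}\prod_f\Phi_f(r)^{a_f},\qquad
|H|=\frac{r^N}{z}\prod_f\Phi_f(r)^{b_f},
\]
with $b_f\leqs a_f$ and $b_1=a_1$. They also show that $b_{e^*}=0$, where $e^*$ is
the largest index with $a_{e^*}>0$. (If $T$ is untwisted, then $e^*$ is the
Coxeter number.) So $n$ is a product of factors $\Phi_f(r)$ with $f\geqs2$, one of
which is $\Phi_{e^*}(r)$.

Exactly one of these factors is divisible by $q$, say $\Phi_e(r)=p^jq$. Since
$q\notin\mathcal{Q}_p$ we have $j\geqs2$, and therefore $e=\ord_p(r)$. Any other
factor $\Phi_f(r)$ is a nontrivial power of $p$ with $f\neq e$, so $p$ divides $f$
and $\Phi_f(r)=p$. This is impossible, since \eqref{e:cyc} gives
$\Phi_f(r)>2^{p-3}>p$. It follows that $n=\Phi_e(r)$ and $e=e^*$. But then $p$
does not divide $|H|$, and every element of order $p$ in $T$ is a derangement.

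\medskip
\noindent\emph{Case 3. $H$ is not parabolic.}
\medskip

Since $n$ is odd, we can apply the classification of the primitive groups of odd
degree \cite{Kan,LS}. This shows that $r$ is odd and one of the following holds:
\begin{itemize}
\item[(a)] $H$ is a subfield subgroup over $\F_{r_0}$, where $r=r_0^s$ and $s$ is
an odd prime.
\item[(b)] $T$ is classical, and $H$ is the stabiliser of a nondegenerate subspace
of the natural module, or of a direct sum decomposition into subspaces of equal
dimension (pairwise orthogonal and isometric, unless $T$ is linear).
\item[(c)] $T$ is exceptional, and $H$ either has bounded order or is the
normaliser of the group of rational points of a proper reductive subgroup. These
cases are listed in \cite[Section 2.6]{BK}.
\item[(d)] $(T,H)=(\Omega_7(r),\Omega_7(2))$, $({\rm P\Omega}_8^+(r),\Omega_8^+(2))$
or $({\rm U}_3(5),{\rm M}_{10})$.
\item[(e)] $T={\rm L}_2(r)$ and $H$ is dihedral of order $r\pm1$, or $H$ is
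$\Alt_4$, ${\rm Sym}_4$, $\Alt_5$ or ${\rm PGL}_2(r^{1/2})$.
\end{itemize}
A maximal subgroup containing a Sylow $\ell$-subgroup of $T$ is parabolic, so
$\ell$ divides $n$ and $\ell\in\{p,q\}$.

First assume $\ell=q$. The order formulae show that $\ell^2$ divides $n$ unless
(e) holds, with $r=q^2$ if $H={\rm PGL}_2(r^{1/2})$ and $r=q$ otherwise. In these
cases $n/q$ is one of the numbers in Definition \ref{d:adm}(II), contrary to
$q\notin\mathcal{Q}_p$.

Now assume $\ell=p$, so $q=n_{\ell'}$. Let $k$ be the rank of the ambient
algebraic group. We claim that
\begin{equation}\label{e:index}
n_{\ell'}\geqs c_0r^{c_0k}
\end{equation}
for an absolute constant $c_0>0$. Let $D$ be the degree of $|T|_{\ell'}$ as a
polynomial in $r$. If $k$ is bounded, then $|H|_{\ell'}=O(r^{D-1})$ in each of
(a)--(e), which gives \eqref{e:index}. If $k$ is large, then $T$ is classical of
dimension $d\leqs2k+1$, and $D\geqs k^2/2$. For the stabiliser of a nondegenerate
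subspace, $n_{\ell'}$ is at least a constant multiple of $r^k$. For a subfield
subgroup or the stabiliser of a decomposition, we have
$|H|_{\ell'}\leqs C^d\,d!\,r^{D/2+d}$ with $C$ absolute, and so
$n_{\ell'}\geqs r^k$. This justifies the claim.

Finally, $q$ divides $|T|_{\ell'}$, so it divides $r^j-1$ for some
$1\leqs j\leqs30k$. By \eqref{e:index}, we get
$\ord_q(p)\leqs30k\log_pr=O(\log q)$. As $q$ is large, this contradicts
$\ord_q(p)\geqs q^{\e}$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume that $G$ is soluble or $q\notin\mathcal{Q}_p$. We must show that
$p^a\leqs q^c$, where $c$ is the constant in Theorem \ref{t:pgp}.

We start with two observations. If a subgroup of $G$ preserves a partition of the
domain, then the group it induces on the parts has no $p$-derangement, since
$p$-elements lift to $p$-elements. On the other hand, a transitive group of degree
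$p^j>1$ does have a $p$-derangement, since its Sylow $p$-subgroups are transitive.

Let $K$ be a maximal intransitive normal subgroup of $G$ and let $\Delta$ be its
set of orbits. Then $G/K$ is faithful on $\Delta$, and all of its nontrivial
normal subgroups are transitive. By the observations above, $|\Delta|=p^jq$ for
some $j\geqs0$. We claim that $j=0$.

Suppose not, and let $N$ be a minimal normal subgroup of $G/K$. Since $|\Delta|$
is not a prime power, $N\cong T^k$ for a nonabelian simple group $T$. In
particular, $G$ is insoluble and $q\notin\mathcal{Q}_p$. Let $N_0$ be the
stabiliser in $N$ of a point of $\Delta$, and let $N_1$ be a maximal subgroup of
$N$ containing $N_0$. The primitive group induced by $N$ on the cosets of $N_1$
has no $p$-derangement, so its degree is $p^iq$ for some $i$. If it had two simple
direct factors, then both would be regular and $|T|=p^iq$, contradicting
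Burnside's theorem. So it is isomorphic to $T$, and Proposition \ref{p:simple}
gives
\[
N_1\cong\Alt_{q-1}\times(\Alt_q)^{k-1},\qquad|N_1:N_0|=p^j.
\]
Some simple factor of $N_1$ is not contained in $N_0$, and this factor has a
proper subgroup of $p$-power index. By Guralnick's classification of the subgroups
of prime power index in simple groups \cite{Gur}, either $q-1$ or $q$ is a power
of $p$. This is absurd, as $p$ and $q$ are distinct odd primes, and the claim
follows.

Thus $K$ has $q$ orbits of size $p^a$, and these are also the orbits of a Sylow
$p$-subgroup $P$ of $K$. By the Frattini argument $G=KN_G(P)$, so there is a
$q$-element $g\in N_G(P)$ that permutes the orbits cyclically. Let $U$ be the
stabiliser in $P$ of a point. Every element of $P$ has a fixed point, so it is
$P$-conjugate to an element of one of $U,U^g,\ldots,U^{g^{q-1}}$.

By Lemma \ref{l:layer}, each $\gamma_i$-orbit is a union of at most $q$ orbits of
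$\gamma_{i+1}$, and in fact of fewer than $q$, since their number is a power of
$p$. So a $q$-element of $N_G(P)$ that fixes every $\gamma_i$-orbit also fixes
every $\gamma_{i+1}$-orbit. As $g^q$ fixes every $P$-orbit, induction gives
$g^q=1$. We can now apply Theorem \ref{t:pgp} to the automorphism of $P$ induced
by $g$, and we conclude that $p^a=|P:U|\leqs q^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main0}]
We first check that $\e=0.48$ is admissible for every prime $p>50$. If
$53\leqs p<64$, then
\[
\kappa(p)+p^{-0.24}\leqs\frac{\log11}{\log53}+53^{-0.24}<0.604+0.386<1.
\]
If $2^k\leqs p<2^{k+1}$ with $k\geqs6$, then
$\kappa(p)+p^{-0.24}\leqs k^{-1}\log_2(2k+1)+2^{-0.24k}$. This expression
decreases with $k$, and for $k=6$ it is less than $0.617+0.369<1$.

By Theorem \ref{t:main}, it remains to count the primes $q\leqs x$ with
$\ord_q(p)<q^{0.48}$ or $q\in\mathcal{Q}_p$. Those of the first kind divide
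$\prod_{j\leqs x^{0.48}}(p^j-1)$, which has $O_p(x^{0.96})$ prime divisors.
Condition (II) of Definition \ref{d:adm} accounts for $O(\log x)$ primes.
Condition (I) with $e=2$ accounts for $O_p(\log x)$ primes, since $r$ must then be
a power of $2$. Finally, if $e\geqs3$ and $\Phi_e(r)\leqs px$, then \eqref{e:cyc}
gives $r=O_p(x^{1/2})$ and $\phi(e)=O_p(\log x)$, so $e=O_p((\log x)^2)$. Hence
$\mathcal{Q}_p$ has $O_p(x^{1/2}(\log x)^2)$ elements up to $x$, and the theorem
holds with $c=c(0.48)$.
\end{proof}

\end{document}
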